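\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem*{convention*}{Convention}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\e}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{S}^1}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\conj}{\mathscr{C}}
\DeclareMathOperator*{\EEE}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}

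\begin{document}

\title{Sharp exponents in the uniformity of $q$-multiplicative sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan and Konieczny proved that the Gowers norm of order $s$ of a $q$-multiplicative sequence is bounded by a power of its norm of order $2$. We determine the best exponent asymptotically as $s\to\infty$, in every base; in base $2$ it is $(6.22\ldots+o(1))2^{-s}$. For correlations with polynomial phases of degree $d$ we obtain an exponent of order $d^{-2}$, and the sharp exponent $1$ when $d=2$. The method shows that the Gelfond exponent of order $2$ of the Thue--Morse sequence is $\log 3/\log 4$. We also prove the conjecture of Fan and Konieczny on $q$-quasimultiplicative sequences.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $q\ge2$. A sequence $f$ from $\NN_0$ to the unit circle $\UU$ is \emph{$q$-multiplicative} if $f(m+q^ln)=f(m)f(q^ln)$ whenever $m<q^l$. It is \emph{strongly} $q$-multiplicative if moreover $f(qn)=f(n)$. The basic examples are the linear phases $e(\alpha n)$ and the sequences $e(\alpha s_q(n))$, where $e(x)=e^{2\pi ix}$ and $s_q$ is the sum of digits in base $q$. The latter include the Thue--Morse sequence $(-1)^{s_2(n)}$.

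The main theorem of Fan and Konieczny \cite{FK} provides, for each $s\geq2$, an exponent $\kappa>0$ such that
\begin{equation}\label{eq:FK}
\norm{f}_{U^s[N]}\ll\norm{f}_{U^2[N]}^{\kappa}
\end{equation}
uniformly in $N$ and in the $q$-multiplicative sequence $f$. Let $\kappa_s(q)$ be the supremum of the admissible exponents. The proof in \cite{FK} passes through an inverse theorem and gives no explicit lower bound on $\kappa_s(q)$.

Power decay of Gowers norms was first shown for the Thue--Morse and Rudin--Shapiro sequences by Konieczny \cite{Kon19}, and later for all automatic sequences orthogonal to the periodic ones by Byszewski, Konieczny and M\"uller \cite{BKM}. Motivated by Spiegelhofer's work \cite{Spi} on the level of distribution, Toumi \cite{Tou} found an explicit decay exponent for $e(\alpha s_q(n))$ with suitable rational $\alpha$. It is of size $\exp(-O(s^2))$.

Our first result gives the asymptotics of $\kappa_s(q)$. It involves the fastest rate at which the $U^2$ norm can decay, that is, the number $\theta_q\in(0,1/4]$ such that
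\begin{equation}\label{eq:theta}
\min_f\norm{f}_{U^2[q^L]}\asymp q^{-\theta_qL},
\end{equation}
where $f$ ranges over the $q$-multiplicative sequences (see Lemma \ref{lem:U2}).

\begin{alphatheorem}\label{thm:A}
For all $q,s\ge2$ we have $2^s\kappa_s(q)\le1/\theta_q$, and
\[
\lim_{s\to\infty}2^s\kappa_s(q)=1/\theta_q.
\]
For $q=2$ the limit equals $4/\big(3-\log_2(1+\sqrt{17})\big)=6.22\ldots$.
\end{alphatheorem}

In particular $\kappa_s(q)\asymp_q2^{-s}$, and $\norm{f}_{U^s[N]}^{2^s}\ll\norm{f}_{U^2[N]}^{4-\e}$ once $s$ is large in terms of $q$ and $\e$.

In \cite{FK}, inequality \eqref{eq:FK} with $s=d+1$ is used to bound correlations with polynomial phases of degree $d$. By Theorem \ref{thm:A}, this route necessarily loses a factor exponential in $d$ in the exponent. A direct argument does much better. Put
\[
\sigma_2=\frac14,\qquad\sigma_d=\frac1{50d^2}\quad(d\ge3).
\]

\begin{alphatheorem}\label{thm:B}
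For every $d\ge2$ and every $q$-multiplicative $f\colon\NN_0\to\UU$,
\[
\sup_{\substack{p\in\RR[x]\\ \deg p\le d}}\abs{\EEE_{n<N}f(n)e(p(n))}\ll_{q,d}\norm{f}_{U^2[N]}^{4\sigma_d}.
\]
For $d=2$, no exponent larger than $4\sigma_2=1$ is admissible for all $q$.
\end{alphatheorem}

The \emph{Gelfond exponent of order $d$} of $f$ is the infimum of those $\gamma$ for which $\sum_{n<N}f(n)e(p(n))\ll N^\gamma$ uniformly over real polynomials of degree at most $d$. For the Thue--Morse sequence and $d=1$, Gelfond \cite{Gel} proved this bound with the optimal value $\gamma=\log3/\log4$. Exponents of order $1$ for the sequences $e(\alpha s_2(n))$ are studied in \cite{FSS}. It is pointed out in \cite{FK} that the exponents of higher order are unknown even for the Thue--Morse sequence. For that sequence and $d\geq 3$, Shparlinski and Thuswaldner \cite{ST} save a power of order $d^{-2}$ under a Diophantine condition on the leading coefficient of $p$. We need no such condition, and in many cases we find the exact exponent.

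\begin{alphatheorem}\label{thm:C}
Let $f\colon\NN_0\to\UU$ be strongly $q$-multiplicative, and suppose that $\sum_{n<N}f(n)e(\alpha n)\ll N^\gamma$ uniformly in $\alpha$. Then for each $d\ge2$,
\[
\sup_{\deg p\le d}\Big|\sum_{n<N}f(n)e(p(n))\Big|\ll N^{\max(\gamma,\,1-\sigma_d)}.
\]
In particular,
\[
\sup_{\alpha,\beta\in\RR}\Big|\sum_{n<N}(-1)^{s_2(n)}e(\alpha n^2+\beta n)\Big|\ll N^{\log3/\log4},
\]
and the Gelfond exponent of order $2$ of the Thue--Morse sequence is $\log3/\log4$.
\end{alphatheorem}

Lastly, we prove Conjecture 6.2 of \cite{FK}. Following Kropf and Wagner \cite{KW}, call $f$ \emph{$q$-quasimultiplicative} if there is $r\ge0$ such that $f(m+q^{l+r}n)=f(m)f(n)$ whenever $m<q^l$.

\begin{alphatheorem}\label{thm:D}
If $f\colon\NN_0\to\UU$ is $q$-quasimultiplicative and is not a linear phase, then for every $s\ge1$ there is $c>0$ such that $\norm{f}_{U^s[N]}\ll N^{-c}$.
\end{alphatheorem}

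We sketch the proof of Theorem \ref{thm:A}. As in \cite{Kon19,FK}, the Gowers average is evaluated one block of digits at a time. A random parallelepiped has $2^s$ vertices, so its longest carries run for about $s\log_q2$ places. Only a few vertices have such a carry ending at a given position, and typically almost all of them are linearly independent (Section \ref{sec:random}). Unless $f$ is linear near that position, each of them contributes its own factor of cancellation. This makes the typical gain very large. By complex interpolation, the Gowers average is then essentially bounded by the probability of atypical behaviour (Section \ref{sec:carries}), and we estimate that probability with the correct exponent. Theorems \ref{thm:B} and \ref{thm:C} rest on a different principle: a polynomial phase acts like a linear one on a single interval of digits, and forces cancellation at all the other digits (Proposition \ref{prop:poly}).

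\subsection*{Notation}
We write $[N]=\{0,\dots,N-1\}$, use $\mathbb E$ for averages, and denote by $n^{(l)}$ the $l$-th digit of $n$ in base $q$. Implicit constants may depend on $q$. Outside Sections \ref{sec:random} and \ref{sec:carries} they may also depend on $s$, $d$ and $\e$. As in \cite{FK}, we put $S^lf(n)=f(q^ln)$ and $1\omega\cdot z=z_0+\sum_i\omega_iz_i$, and $\conj$ denotes complex conjugation. For $a\le b$ let
\[
P_{a,b}(\xi)=\EEE_{n<q^{b-a}}S^af(n)e(n\xi),\qquad\Lambda(a,b)=\sup_\xi\abs{P_{a,b}(\xi)}.
\]
If $f$ is $q$-multiplicative and $a\le b\le c$, then $P_{a,c}(\xi)=P_{a,b}(\xi)P_{b,c}(q^{b-a}\xi)$.

\section{Background}

\subsection*{Gowers norms}
For a finitely supported function $g$ on $\ZZ$ let
\[
\norm{g}_{U^s(\ZZ)}^{2^s}=\sum_{z\in\ZZ^{s+1}}\prod_{\omega\in\{0,1\}^s}\conj^{\abs\omega}g(1\omega\cdot z),
\]
and put $\norm{f}_{U^s[N]}=\lVert f1_{[N]}\rVert_{U^s(\ZZ)}/\lVert1_{[N]}\rVert_{U^s(\ZZ)}$. On a finite cyclic group the sum is replaced by an average. For $s\ge2$ these are norms. The contribution of each value of $z_s$ to the sum is non-negative. Keeping only $z_s=0$, we obtain for unimodular $f$ that
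\begin{equation}\label{eq:trivial}
\norm{f}_{U^s[N]}^{2^s}\gg1/N.
\end{equation}
With $G(\xi)=\EEE_{n<N}f(n)e(n\xi)$, we also have the standard relations
\begin{equation}\label{eq:Fourier}
\norm{f}_{U^2[N]}^4\asymp N\int_0^1\abs{G}^4,\qquad\norm{G}_\infty\ll\norm{f}_{U^2[N]}\ll\norm{G}_\infty^{1/2}.
\end{equation}

\begin{lemma}\label{lem:U2}
There is $\theta_q\in(0,1/4]$ satisfying \eqref{eq:theta}. For every $q$-multiplicative $f$,
\begin{align}
\norm{f}_{U^2[q^{a+b}]}&\asymp\norm{f}_{U^2[q^a]}\norm{S^af}_{U^2[q^b]},\label{eq:mult}\\
\norm{f}_{U^2[q^l]}&\ll(N/q^l)^{1/4}\norm{f}_{U^2[N]}\qquad(q^l\le N).\label{eq:shorter}
\end{align}
\end{lemma}
\begin{proof}
The Marcinkiewicz--Zygmund inequality \cite[Ch.~X, \S7]{Zyg} says that a trigonometric polynomial $P$ with frequencies in $[M]$ satisfies $\EEE_{j<M}|P((\beta+j)/M)|^4\asymp\int_0^1|P|^4$, uniformly in $\beta$. Hence
\[
\int_0^1|P_{0,a+b}|^4=\int_0^1|P_{a,a+b}(\beta)|^4\EEE_{j<q^a}\Big|P_{0,a}\Big(\frac{\beta+j}{q^a}\Big)\Big|^4d\beta\asymp\int_0^1|P_{0,a}|^4\int_0^1|P_{a,a+b}|^4,
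\]
which is \eqref{eq:mult}. The two factors in \eqref{eq:mult} can be minimised independently, so Fekete's lemma gives \eqref{eq:theta}. We have $\theta_q\le1/4$ by \eqref{eq:trivial}. We have $\theta_q>0$ because some $f$ has Gelfond exponent of order $1$ less than $1$ \cite[Prop.~6.1]{FK}. If $q^L\le N<q^{L+1}$, then $\norm f_{U^2[q^L]}\ll\norm f_{U^2[N]}$, since partial Fourier sums are uniformly bounded on $L^4$ (M.~Riesz). Now \eqref{eq:shorter} follows from \eqref{eq:mult} and \eqref{eq:trivial}.
\end{proof}

To pass from powers of $q$ to general $N$ we use the \emph{$q$-adic decomposition} of $[N]$ into intervals $mq^l+[q^l]$, with fewer than $q$ intervals of each length. On each of them, $f$ is a unimodular multiple of a translate of $f|_{[q^l]}$.

\subsection*{Exponential sums}

\begin{lemma}\label{lem:tools}
Let $G(\xi)=\EEE_{n<N}g(n)e(n\xi)$ with $|g|\le1$, and let $(\xi_i)$ be a finite family in $\RR/\ZZ$.
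\begin{enumerate}
\item If every arc of length $1/N$ contains at most $m$ of the $\xi_i$, then $\sum_i|G(\xi_i)|^2\ll m$.
\item If $\Phi\in\RR[x,y]$ has bounded degree and coefficients, then on $[-1,1]^2$ we have $e(\Phi(x,y))=\sum_jc_je(\beta_jx+\beta_j'y)$ with $\sum_j|c_j|\ll1$.
\item If $|\tau_i|\le1/N$, then $\sum_i|G(\xi_i+\tau_i)|^2\ll\sup_\beta\sum_i|G(\xi_i+\beta)|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the large sieve. For (2), multiply by a smooth cutoff and expand in a Fourier series. For (3), apply (2) to $e(xy)$ with $x=n/N$ and $y=N\tau_i$, and use Minkowski's inequality.
\end{proof}

We also need the following results of Wooley \cite[Thm.~1.6]{Woo} and Hua (see \cite[Thm.~7.1]{Vau}).

\begin{theorem}\label{thm:Weyl}
Let $k\ge2$ and $g(y)=\sum_{j=1}^k\vartheta_jy^j\in\RR[y]$.
\begin{enumerate}
\item Let $\tau^{-1}>4k(k-1)$ and $\delta>k\tau$, and let $Y$ be large in terms of $k,\tau,\delta$. If $|\sum_{y=1}^Ye(g(y))|\ge Y^{1-\tau}$, then there are integers $1\le m\le Y^\delta$ and $u_j$ with $|m\vartheta_j-u_j|\le Y^{\delta-j}$ for all $j$.
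\item If the $\vartheta_j$ are rational with least common denominator $r$, then $\EEE_{y<r}e(g(y))\ll_{k,\e}r^{-1/k+\e}$ for every $\e>0$.
\end{enumerate}
\end{theorem}

\section{Random parallelepipeds}\label{sec:random}

Call an element $\omega$ of a set $\Omega\subset\{0,1\}^s$ \emph{free} if some $y\in\ZZ^{s+1}$ satisfies $1\omega\cdot y=1$ and $1\omega'\cdot y=0$ for all other $\omega'\in\Omega$. A free element remains free in any subset containing it, and both elements of a two-element set are free. If $y$ is uniform in $(\ZZ/M\ZZ)^{s+1}$, then the values $1\omega\cdot y$ at the free elements are uniform. They are independent of each other and of the values at the remaining elements.

Our first lemma is in the spirit of the results of Odlyzko \cite{Odl} and of Melo and Winter \cite{MW} on linear sections of the discrete cube.

\begin{lemma}\label{lem:free}
Let $\eta,R>0$, let $y$ be uniform in $(\ZZ/M\ZZ)^{s+1}$, and let $T_\omega\subset\ZZ/M\ZZ$ be sets with $|T_\omega|\le R2^{-s}M$. Put $\Omega=\{\omega:1\omega\cdot y\in T_\omega\}$. The probability that $|\Omega|\le R$ and more than $2^{8/\eta^2}$ elements of $\Omega$ are not free is $O_R((1/2+\eta)^s)$.
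\end{lemma}
\begin{proof}
Consider a matrix with at most $R$ rows, which are distinct and of the form $1\omega$. Let $i$ be its rank over $\QQ$ and $A$ the set of its columns. A non-zero $i\times i$ minor has absolute value at most $i!$, so the corresponding endomorphism of $(\ZZ/M\ZZ)^i$ has kernel of size at most $i!$. Hence all rows come from $\Omega$ with probability $O_R(2^{-si})$. There are $O_R(1)$ possible sets $A$, and at most $|A|^s$ matrices for each. By the union bound, it is enough to show that if $|A|>(1/2+\eta)2^i$, then all but $2^{8/\eta^2}$ rows are free.

Choose $i$ rows forming a basis, and use them to identify $A$ with a subset of $\{0,1\}^i$. Every other row is described by a linear form $\ell$ on $\QQ^i$ with $\ell(A)\subset\{0,1\}$. Since $\ell(1,\dots,1)=1$ and the rows are distinct, $\ell$ involves at least two variables. It involves at most eight. Indeed, by the Erd\H{o}s--Littlewood--Offord inequality \cite{Erd}, a form involving nine or more variables takes each value on at most a proportion $\binom94/2^9<1/4$ of the cube.

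Suppose that $m$ variables occur in these forms altogether. For each such variable $\xi_j$ pick a form $\ell=c\xi_j+\ell'$ with $c\ne0$, where $\ell'\neq0$ does not involve $\xi_j$. Put
\[
g_j(\xi)=1_{\{0,1\}}(\ell(\xi))-1_{\{0,1\}}(\ell(\xi')),
\]
where $\xi'$ is $\xi$ with the $j$-th coordinate flipped. Both indicators equal $1$ only if $\ell'(\xi)=(1-c)/2$, which happens on at most half of the cube. Therefore $\EEE_\xi1_A(\xi)g_j(\xi)\ge\eta$. Flipping $\xi_j$ changes the sign of $g_j$, so $g_j$ is orthogonal to every $g_{j'}$ which does not depend on $\xi_j$. It follows that $m\eta\le\lVert\sum_jg_j\rVert_2\le\sqrt{8m}$, that is, $m\le8/\eta^2$.

Over any field, a space of dimension $n$ contains at most $2^n$ vectors with entries $0$ and $1$. We use this twice. First, at most $2^m$ rows lie in the span of the $m$ basis rows just considered. Each of the remaining rows lies outside the span of all other rows. Second, since $|A|>2^{i-1}$, the matrix has rank $i$ modulo every prime, so its row lattice is a direct summand of $\ZZ^{s+1}$. Every homomorphism from this lattice to $\ZZ$ therefore extends to $\ZZ^{s+1}$, and each of the remaining rows is free.
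\end{proof}

\begin{convention*}
In this section and the next, $\e\in(0,1/10)$ is fixed, the integer $w$ is large in terms of $q,\e$, and $s$ is large in terms of $q,\e,w$. Unless indicated otherwise, implicit constants depend only on $q$ and $\e$. We put
\[
k=\lceil2/\e^2\rceil,\quad v=\lceil\e w\rceil,\quad Q=q^w,\quad V=q^v,\quad J=(k+1)V,\quad\varrho=Q^{-1+3\e},
\]
and define the integer $t$ by $V\le2^{s-k}q^{-t}<qV$.
\end{convention*}

Let $z$ be uniform in $[q^L]^{s+1}$ and write $n_\omega=n_\omega(z)=1\omega\cdot z$. Let $\cF_l$ be the $\sigma$-algebra generated by $z\bmod q^l$, which is trivial for $l\le0$. The \emph{type} of $\omega$ is $(\omega_1,\dots,\omega_k)$. For $t\le b\le L$, $-J\le j<J$ and $\tau\in\{0,1\}^k$, put
\[
\Omega^b(j,\tau)=\{\omega\text{ of type }\tau:\floor{n_\omega/q^{b-t}}\equiv j\bmod q^t\},\qquad\Omega^b=\bigcup_{j,\tau}\Omega^b(j,\tau).
\]
We say that $z$ is \emph{rich at $b$} if $V/2\le|\Omega^b(j,\tau)|\le2qV$ for all $j,\tau$, and at most $V/4$ elements of $\Omega^b$ are not free.

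\begin{lemma}\label{lem:rich}
The event that $z$ is not rich at $b$ is covered by events $E_{b,i}$, $i\ge1$, with $\PP(E_{b,i}\mid\cF_{b-iw})\le\varrho^{i+1}$.
\end{lemma}
\begin{proof}
For $0\le u\le t$ define $\Omega_u(j,\tau)$ and $\Omega_u$ in the same way as $\Omega^b(j,\tau)$ and $\Omega^b$, but with the congruence taken modulo $q^{t-u}$. These sets are $\cF_{b-u}$-measurable. Write $Z_u=|\Omega_u(j,\tau)|$ and $\mu_u=2^{s-k}q^{u-t}\asymp Vq^u$, so that $Z_t=\mu_t$. Given $\cF_{b-u}$, the digit of $n_\omega$ at position $b-u$ is $1\omega\cdot z^{(b-u)}$ plus a known carry, modulo $q$. Thus each element of $\Omega_u(j,\tau)$ survives to $\Omega_{u-1}(j,\tau)$ with probability $1/q$. These events are pairwise independent, and they are jointly independent for the free elements.

Let $D_u$ be the event that, for one of the $O(V)$ pairs $(j,\tau)$,
\[
Z_u\le2\mu_u\quad\text{and}\quad\abs{Z_{u-1}/\mu_{u-1}-Z_u/\mu_u}>1/(4u^2).
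\]
If no $D_{u'}$ with $u'>u$ occurs, then $|Z_u/\mu_u-1|<1/2$ for all $(j,\tau)$, by downward induction. Chebyshev's inequality gives
\begin{equation}\label{eq:Cheb}
\PP(D_u\mid\cF_{b-u})\ll Vu^4/\mu_u\ll u^4q^{-u}.
\end{equation}

For small $u$ we need more. Put $U=w\lceil1/\e\rceil$ and $r_0=2^{128/\e^2}$, and let $A$ be the event that $\Omega_U$ has at most $r_0$ non-free elements. Let $E$ be the event that $A$ fails although $Z_U\le2\mu_U$ for all $(j,\tau)$. Lemma \ref{lem:free}, with $M=q^{t-U}\asymp_w2^s$, $\eta=\e/4$ and $R=O_w(1)$, yields
\begin{equation}\label{eq:E}
\PP(E\mid\cF_{b-t})\ll_w(1/2+\e/4)^s\ll_wq^{-(1-\e)t}.
\end{equation}
For $u\le U$ the event $A$ is $\cF_{b-u}$-measurable, and $r_0\le\mu_{u-1}/(8u^2)$. Applying Hoeffding's inequality to the free elements, we find $c=c(q)>0$ such that
\begin{equation}\label{eq:Hoeff}
\PP(D_u\cap A\mid\cF_{b-u})\ll V\exp(-cV/U^4)\qquad(u\le U).
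\end{equation}

If none of the events $D_u$ $(u>U)$, $E$ and $D_u\cap A$ $(u\le U)$ occurs, then $A$ holds and no $D_u$ occurs, so $z$ is rich at $b$. Let $E_{b,i}$ be the union of the listed events with $\lceil u/w\rceil=i$, together with $E$ if $i=\lceil t/w\rceil$. For $i\le\lceil1/\e\rceil$ the required bound follows from \eqref{eq:Hoeff}, whose right side decays faster than any power of $Q$ as $w\to\infty$. For larger $i$ we have $\varrho^{i+1}\ge Q^{1-i+\e i}$, so the total contribution $O((iw)^4Q^{1-i})$ of \eqref{eq:Cheb} is at most $\varrho^{i+1}/2$. Finally, for $i=\lceil t/w\rceil$ we have $\varrho^{i+1}\gg_wq^{-(1-3\e)t}$, so \eqref{eq:E} is at most $\varrho^{i+1}/2$ for large $s$.
\end{proof}

Let $\cG_l$ be the $\sigma$-algebra generated by $\floor{z_i/q^l}$ for $i\le k$ and by $z_i$ for $i>k$. We call its atoms \emph{$l$-cells}. To a position $b\in[t+w,L]$ we attach the lower position
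\[
a=a(b)=b-t+v-w,\qquad\text{so that}\quad q^{a+w}=Vq^{b-t},
\]
and the sets $C(z,z')=\{\omega:\floor{n_\omega(z)/q^b}\ne\floor{n_\omega(z')/q^b}\}$. We say that $z$ is \emph{separated at $b$} if $C(z,z')=\emptyset$ for all $z'$ in the $a$-cell of $z$. Let $G_b$ be the event that $z$ is separated at $b$ and its $(a+w)$-cell contains a point which is rich at $b$. This event belongs to both $\cG_a$ and $\cF_b$. A set of integers is \emph{$w$-spaced} if any two of its elements differ by at least $w$.

\begin{proposition}\label{prop:bad}
If $B\subset[t+w,L]$ is $w$-spaced, then the probability that none of the events $G_b$, $b\in B$, occurs is at most $(3\varrho)^{|B|}$.
\end{proposition}
\begin{proof}
Put $b'=b-w+v=a+t$. If $z$ is not separated at $b$, then $\floor{n_\omega/q^a}\equiv j\bmod q^{b-a}$ for some $\omega$ and some $|j|\le k+1$. Such an $\omega$ lies in one of the sets $\Omega^{b'}(j,\tau)$. If $z$ is rich at $b'$, there are $O(V)$ candidates $(\omega,j)$, and given $\cF_{b'}$ each succeeds with probability $V/Q$. So the event that $z$ is rich at $b'$ but not separated at $b$ has probability $O(V^2/Q)\le\varrho$ given $\cF_{b-w}$. Let $E_1'$ be the union of this event with $E_{b,1}$, and let $E_i'=E_{b,i}\cup E_{b',i-1}$ for $i\ge2$. These events cover the complement of $G_b$, and $\PP(E_i'\mid\cF_{b-iw})\le2\varrho^i$.

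We now induct on $n=|B|$, taking $b=\max B$. At least $n-i$ elements of $B$ do not exceed $b-iw$, and the events attached to them lie in $\cF_{b-iw}$. As $3\varrho\le1$, the probability in question is at most $\sum_{i\ge1}2\varrho^i(3\varrho)^{n-i}=(3\varrho)^n$.
\end{proof}

\section{Cancellation from long carries}\label{sec:carries}

Let $f$ be $q$-multiplicative. We measure its failure to be linear at position $b$ by
\[
\delta_b=\max_{0\le m<q}\abs{f((m+1)q^b)-f(mq^b)f(q^b)},
\]
and we put $\lambda_b=\min(w^2\delta_b^2,\log Q)$. The aim of this section is the following estimate.

\begin{proposition}\label{prop:main}
For every $w$-spaced set $B\subset[L]$,
\[
\norm{f}_{U^s[q^L]}^{2^s}\ll_{w,s}\exp\Big(-(1-5\e)\sum_{b\in B}\lambda_b\Big).
\]
\end{proposition}

Put $F(z)=\prod_\omega\conj^{|\omega|}f(n_\omega\bmod q^L)$, so that $\EEE F=\norm f_{U^s(\ZZ/q^L\ZZ)}^{2^s}$. The next lemma says that on the event $G_b$, averaging over $w$ digits gains a factor $e^{-\lambda_b/\e}$.

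\begin{lemma}\label{lem:step}
Let $t+w\le b\le L-2$, $a=a(b)$ and $\Re\zeta=1/\e$. If $W$ is $\cF_b$-measurable and $H=\EEE(FW\mid\cG_a)$, then
\[
\norm{\EEE\big(\exp(\zeta\lambda_b1_{G_b})H\mid\cG_{a+w}\big)}_2\le\norm H_2.
\]
\end{lemma}
\begin{proof}
Every $(a+w)$-cell has the form $\mathcal Z+q^by$, where $\mathcal Z\subset[q^b]^{s+1}$ is an $(a+w)$-cell and $y\in[q^{L-b}]^{s+1}$. Fix $\mathcal Z$. Its $a$-cells are indexed by $x\in[Q]^{k+1}$ and have least corners $z(x)=z(0)+q^a(x,0)$. Regard $H$ as a function of $(x,y)$, and put $\cX=\{x:z(x)\in G_b\}$ and $\nu=e^{-2\lambda_b/\e}$. By convexity, it suffices to prove that if $\cX\ne\emptyset$ then
\begin{equation}\label{eq:goal}
\EEE_y\Big|\EEE_{x\in\cX}H(x,y)\Big|^2\le\nu\EEE_y\EEE_{x\in\cX}|H(x,y)|^2.
\end{equation}

Pick $z^*\in\mathcal Z$ which is rich at $b$; the sets $\Omega^b$ below refer to $z^*$. For $z\in\mathcal Z$ the difference $d_\tau(z)=n_\omega(z)-n_\omega(z^*)$ depends only on the type $\tau$ of $\omega$, and $|d_\tau(z)|<Jq^{b-t}<q^b/2$. If $d_\tau(z)\le d_\tau(z')$, then a vertex $\omega$ of type $\tau$ lies in $C(z,z')$ exactly when
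\begin{equation}\label{eq:cross}
n_\omega(z^*)\in[-d_\tau(z'),-d_\tau(z))+q^b\ZZ.
\end{equation}
In particular $C(z,z')\subset\Omega^b$. We draw two conclusions.

First, if $x\notin\cX$ then $n_\omega(z(x))\in(-(k+1)q^a,0)+q^b\ZZ$ for one of the $O(V^2)$ elements $\omega\in\Omega^b$. Given $\omega$ and $x_1,\dots,x_k$, this leaves $O(1)$ values of $x_0$. Hence $\cX$ has density $1-O(V^2/Q)\ge1/2$.

Second, call $x,x'$ \emph{distant} if $\norm{x-x'}_\infty\ge4Q/V$. In this case $|d_\tau(z(x))-d_\tau(z(x'))|\ge2q^{b-t}$ for $\tau=0$ or for some unit vector $\tau$. By \eqref{eq:cross}, the set $C=C(z(x),z(x'))$ contains one of the sets $\Omega^b(j,\tau)$, so it has at least $V/4$ free elements.

We have $f(n\bmod q^L)=f(n\bmod q^b)g(\floor{n/q^b})$, where $g(m)=S^bf(m\bmod q^{L-b})$. Put $\psi(m)=g(m+1)\overline{g(m)}$ and $F_x(y)=F(z(x)+q^by)$. Up to a unimodular constant,
\[
F_x(y)\overline{F_{x'}(y)}=\prod_{\omega\in C}\psi(1\omega\cdot y+c_\omega)^{\pm1}
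\]
for some integers $c_\omega$. The function $\psi$ is constant on each residue class $m\bmod q^2$ with $0\le m<q$, and two of these constants are at distance $\delta_b$. Therefore
\[
\Big|\EEE_{m<q^{L-b}}\psi(m)\Big|\le1-\frac{2-\sqrt{4-\delta_b^2}}{q^2}\le\exp\Big(-\frac{\delta_b^2}{4q^2}\Big).
\]
Averaging over the values at the free elements of $C$, we obtain for distant $x,x'$ that
\[
\Big|\EEE_yF_x(y)\overline{F_{x'}(y)}\Big|\le\exp\Big(-\frac{V\delta_b^2}{16q^2}\Big)\le\nu^2.
\]
For fixed $x$, the proportion of $x'\in\cX$ which are not distant from $x$ is at most $2(8/V)^{k+1}\le Q^{-2/\e}/2\le\nu/2$. Consequently
\begin{equation}\label{eq:rows}
\EEE_{x'\in\cX}\Big|\EEE_yF_x(y)\overline{F_{x'}(y)}\Big|\le\frac\nu2+\Big(1-\frac\nu2\Big)\nu^2=\nu-\frac{\nu(1-\nu)^2}2\le\nu.
\end{equation}

For $x\in\cX$, all points of the $a$-cell of $z(x)$ produce the same carries into position $b$, and $W$ does not depend on $y$. Thus $H(x,y)=c(x)F_x(y)$ for some numbers $c(x)$. Expanding the square and using $|c(x)c(x')|\le(|c(x)|^2+|c(x')|^2)/2$, we deduce \eqref{eq:goal} from \eqref{eq:rows}.
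\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
After discarding $O_{w,s}(1)$ elements we may assume that $B\subset[t+w,L-2]$. We have $\norm f_{U^s[q^L]}\ll_s\lVert f1_{[q^L]}\rVert_{U^s(\ZZ/q^{L+1}\ZZ)}$. On $[q^{L+1}]$, the function $f1_{[q^L]}$ is the average over $j<q$ of the $q$-multiplicative sequences $f(n)e(jn^{(L)}/q)$, which have the same $\delta_b$ as $f$ for $b\in B$. By the triangle inequality it is enough to prove the estimate on cyclic groups, that is, for $\EEE F$.

Consider the entire function
\[
\Phi(\zeta)=\EEE\Big(F\exp\Big(\zeta\sum_{b\in B}\lambda_b1_{G_b}\Big)\Big),
\]
which is bounded on vertical strips. Let $\Re\zeta=1/\e$. List $B$ as $b_1<b_2<\cdots$, and let $W_j$ be the product of the factors $\exp(\zeta\lambda_{b_i}1_{G_{b_i}})$ with $i\le j$. Since $G_{b_j}\in\cG_{a(b_j)}$ and $W_{j-1}$ is $\cF_{b_j}$-measurable, Lemma \ref{lem:step} gives
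\[
\lVert\EEE(FW_j\mid\cG_{a(b_j)+w})\rVert_2\le\lVert\EEE(FW_{j-1}\mid\cG_{a(b_j)})\rVert_2.
\]
The algebras $\cG_l$ decrease and $a(b_j)+w\le a(b_{j+1})$, so these inequalities combine to give $|\Phi(\zeta)|\le1$.

For $\Re\zeta=-1$, we expand the product below and apply Proposition \ref{prop:bad} to the subsets of $B$:
\[
|\Phi(\zeta)|\le\EEE\prod_{b\in B}\big(e^{-\lambda_b}+(1-e^{-\lambda_b})(1-1_{G_b})\big)\le\prod_{b\in B}\big(3\varrho+(1-3\varrho)e^{-\lambda_b}\big).
\]
The function $\log(3\varrho+(1-3\varrho)e^{-\lambda})$ is convex in $\lambda$ and vanishes at $0$. At $\lambda=\log Q$ it is at most $\log(4\varrho)\le-(1-4\e)\log Q$. Hence the last product is at most $\exp(-(1-4\e)\sum_b\lambda_b)$. By the three lines theorem, $\EEE F=\Phi(0)$ is bounded by this quantity raised to the power $1/(1+\e)$. It remains to note that $(1-4\e)/(1+\e)\ge1-5\e$.
\end{proof}

\section{The optimal exponent}

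It remains to bound the $U^2$ norm from below in terms of the same quantities $\delta_b$. We use a shadowing argument; compare \cite[\S5]{FK} and \cite[\S4]{Kon18}.

\begin{lemma}\label{lem:shadow}
There are $\delta,C>0$, depending only on $q$, such that if $\delta_l\le\delta$ for $a\le l<b$, then $\Lambda(a,b)\ge\exp(-C\sum_{a\le l<b}\delta_l^2)$.
\end{lemma}
\begin{proof}
Write $f(q^l)=e(\beta_l)$. For $0\le m\le q$ we have $|f(mq^l)-e(m\beta_l)|\le q\delta_l$. In particular $\beta_{l+1}\equiv q\beta_l+\eta_l\bmod1$ with $\eta_l\ll\delta_l$. The numbers $\alpha_l=\beta_l+\sum_{l\le j<b}q^{l-j-1}\eta_j$ satisfy $\alpha_{l+1}\equiv q\alpha_l\bmod1$, and $\sum_l|\alpha_l-\beta_l|^2\ll\sum_l\delta_l^2$ by Young's inequality. Now
\[
P_{a,b}(-\alpha_a)=\prod_{a\le l<b}\EEE_{m<q}f(mq^l)e(-m\alpha_l),
\]
and the $l$-th factor has real part $1-O(\delta_l^2+|\alpha_l-\beta_l|^2)$. This is at least $1/2$ if $\delta$ is small, and the claim follows.
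\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $\theta=\theta_q$. Applying \eqref{eq:FK} to the minimisers in \eqref{eq:theta} and using \eqref{eq:trivial}, we see that $2^s\kappa_s(q)\le1/\theta$.

For the lower bound take $\e,w,s$ as in the Convention, and put $\Gamma=\norm f_{U^s[q^L]}^{2^s}$. Call a position $b<L$ \emph{large} if $\delta_b^2\ge(\log q)/w$, and \emph{small} otherwise. Choose greedily a $w$-spaced set of large positions $b$, say $m$ of them, such that the intervals $[b,b+w)$ cover all large positions. Let $\Delta$ be the sum of $\delta_b^2$ over the small positions. The small positions in some residue class modulo $w$ contribute at least $\Delta/w$ to this sum. Applying Proposition \ref{prop:main} to these two sets gives
\[
\Gamma\ll Q^{-(1-5\e)m},\qquad\Gamma\ll e^{-(1-5\e)w\Delta}.
\]
On the other hand, $[L]$ splits into $m$ intervals of length at most $w$ and at most $m+1$ intervals of small positions. Factor the $U^2$ norm by \eqref{eq:mult}. Use \eqref{eq:theta} on intervals of the first kind, and Lemma \ref{lem:shadow} with \eqref{eq:Fourier} on those of the second kind. For some $C=C(q)$ and all large $w$, we get
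\[
\norm f_{U^2[q^L]}\ge C^{-m-1}Q^{-\theta m}e^{-C\Delta}\gg Q^{-(1+\e)\theta m}e^{-\e\theta w\Delta}\gg\Gamma^{\theta(1+2\e)/(1-5\e)}.
\]
This proves \eqref{eq:FK} for powers of $q$, with $\kappa=(1-7\e)2^{-s}/\theta$. For general $N$, the $q$-adic decomposition, the triangle inequality and \eqref{eq:shorter} give
\[
\norm f_{U^s[N]}\ll\sum_{q^l\le N}\Big(\frac{q^l}N\Big)^{(s+1)/2^s}\norm f_{U^s[q^l]}\ll\norm f_{U^2[N]}^\kappa\sum_{q^l\le N}\Big(\frac{q^l}N\Big)^{(s+1)/2^s-\kappa/4}.
\]
The last sum is bounded once $s\ge1/\theta$. As $\e$ is arbitrary, $2^s\kappa_s(q)\to1/\theta$.

Finally, let $q=2$ and $\lambda=1+\sqrt{17}$. Put $A_L=16^L\int_0^1|P_{0,L}|^4\asymp8^L\norm f_{U^2[2^L]}^4$. We have to show that $\min_fA_L\asymp\lambda^L$. Let $z_l=f(2^l)$ and $g_0=1$, and let $g_{l+1}(\xi)$ be the average of $|1+z_le(x)|^4g_l(x)$ over the two solutions of $2x\equiv\xi\bmod1$. Then $\int_0^1g_l=A_l$. By induction $g_l(\xi)=A_l+2\Re(B_le(\xi))$, where $(A_0,B_0)=(1,0)$ and
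\[
A_{l+1}=6A_l+8u_l,\qquad B_{l+1}=z_l^2A_l+4z_lB_l,\qquad u_l=\Re(\bar z_lB_l).
\]
For the Thue--Morse sequence $z_l=-1$, and the recurrence is linear with eigenvalues $1\pm\sqrt{17}$. Thus $A_L\ll\lambda^L$ in this case, as is well known \cite{ZPK}. For general $f$, put $E_l=A_l^2-8|B_l|^2$. Since $|B_{l+1}|^2=A_l^2+8A_lu_l+16|B_l|^2$, $|B_l|\ge|u_l|$ and $\lambda^2>16$, we have
\begin{align*}
E_{l+1}-\lambda^2E_l&=(28-\lambda^2)A_l^2+32A_lu_l+64u_l^2+8(\lambda^2-16)|B_l|^2\\
&\ge(10-2\sqrt{17})A_l^2+32A_lu_l+8(10+2\sqrt{17})u_l^2\ge0,
\end{align*}
because the last quadratic form has discriminant zero. Hence $A_L^2\ge E_L\ge\lambda^{2L}$, and $4\theta_2=3-\log_2\lambda$.
\end{proof}

\section{Polynomial phases}

Theorems \ref{thm:B} and \ref{thm:C} will be deduced in the next section from the following statement. Note that $a=b$ is allowed, and that $\Lambda(a,a)=1$.

\begin{proposition}\label{prop:poly}
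Let $d\ge2$, let $f$ be $q$-multiplicative and let $p\in\RR[x]$ have degree at most $d$. Then
\[
\Big|\EEE_{n<q^L}f(n)e(p(n))\Big|\ll\max_{0\le a\le b\le L}q^{-\sigma_d(L-b+a)}\Lambda(a,b).
\]
\end{proposition}

Throughout the section $N=q^L$, and $I$ denotes the average on the left. Multiplying $f$ by a linear phase does not change $\Lambda$, so we assume that $p$ has no constant or linear term.

\subsection*{Degree two}
We apply the large sieve to short blocks of digits, a device familiar from the work of Mauduit and Rivat \cite{MR}.

\begin{proof}[Proof of Proposition \ref{prop:poly} for $d=2$]
By splitting according to the top digit we may assume that $L$ is even. Let $p(n)=\alpha n^2/2$. Dirichlet's theorem, applied to $q^{L/2}\alpha$, gives $\alpha=\rho+\eta$, where $q^{L/2}\rho$ is a rational with denominator $r\le N^{1/2}$ and $r|\eta|N\le1$. Let $r_l$ be the denominator of $q^l\rho$, and put
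\[
K_l=\max(1,|\eta|q^lN),\qquad R_l=r_lK_l.
\]
Then $R_{L/2}\le q^{L/2}$ and $1/q\le R_{l+1}/R_l\le q$. Let $a\ge0$ be least with $R_a\le q^a$, and let $b\le L$ be greatest with $R_b\le q^{L-b}$. It follows that
\[
a\le L/2\le b,\qquad R_a\asymp q^a,\qquad R_b\asymp q^{L-b}.
\]
We shall follow, as $l$ goes from $a$ to $b$, the quantity
\[
m_l=\sup_\beta\EEE_{x<q^l}\sum_{j<r_l}\abs{G_l(\beta+j/r_l+\eta q^lx)}^2,
\]
where $G_l(\xi)=\EEE_{n<q^{L-l}}S^lf(n)e(\eta q^{2l}n^2/2+\xi n)$.

\emph{Step 1: $|I|^2\ll m_a/r_a$.} Define $G$ in the same way as $G_a$, with $\alpha$ in place of $\eta$. Splitting off the lowest $a$ digits and using $r_a\le q^a$, we get
\[
|I|^2\le\EEE_{x<q^a}|G(\alpha q^ax)|^2\le\frac1{r_a}\EEE_{x'<q^a}\sum_{|x-x'|<r_a}|G(\rho q^ax+\eta q^ax)|^2.
\]
Here $|\eta q^a(x-x')|\le R_a/N\le q^{a-L}$. By Lemma \ref{lem:tools}(3),
\[
|I|^2\ll\frac1{r_a}\sup_\beta\EEE_{x'<q^a}\sum_{j<r_a}|G(\beta+j/r_a+\eta q^ax')|^2.
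\]
By Parseval's identity, the sum over $j$ does not change if the coefficients of $G$ are multiplied by a unimodular $r_a$-periodic sequence. The sequence $e(-\rho q^{2a}n(n-r_a)/2)$ is of this kind, and it turns $G$ into a translate of $G_a$.

\emph{Step 2: $m_l\le m_{l'}$ for $l\le l'$.} Put $M=q^{l'-l}$ and $D=r_l/r_{l'}=\gcd(r_l,M)$. Then
\begin{equation}\label{eq:G}
G_l(\xi)=\EEE_{y<M}S^lf(y)e(\eta q^{2l}y^2/2+\xi y)\,G_{l'}(M\xi+\eta q^{l+l'}y).
\end{equation}
Multiplication by $M$ maps $r_l^{-1}\ZZ/\ZZ$ onto $r_{l'}^{-1}\ZZ/\ZZ$, with kernel $D^{-1}\ZZ/\ZZ$. By Bessel's inequality,
\[
\sum_{i<D}|G_l(\xi+i/D)|^2\le\EEE_{y<M}|G_{l'}(M\xi+\eta q^{l+l'}y)|^2.
\]
Sum this over the cosets of the kernel and average over $x$. Since $x+q^ly$ runs over $[q^{l'}]$, the claim follows.

\emph{Step 3: if $a\le c\le b$ and $K_c=1$, then $m_a\ll\Lambda(a',c)^2m_c$, where $a'=a+\lceil\log_q(r_a/r_c)\rceil$.} We use the notation of Step 2 with $l=a$ and $l'=c$. As $D\mid M$, we have $a'\le c$. Let $n<q^{L-c}$ be the variable of summation in $G_c$. The phase $\eta q^{2a}y^2/2+\eta q^{a+c}yn$ in \eqref{eq:G} has bounded coefficients as a polynomial in $y/M$ and $n/q^{L-c}$. Lemma \ref{lem:tools}(2) and Minkowski's inequality give
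\[
m_a\ll\sup_{\beta,\beta'}\sum_{j<r_a}|P_{a,c}(\beta+j/r_a)|^2\,|G_c(\beta'+Mj/r_a)|^2.
\]
Since $q^{a'-a}\ge D$, the large sieve shows that
\[
\sum_{i<D}|P_{a,c}(\xi+i/D)|^2\le\Lambda(a',c)^2\sum_{i<D}|P_{a,a'}(\xi+i/D)|^2\ll\Lambda(a',c)^2.
\]
Finally, $\sum_{j<r_c}|G_c(\beta'+j/r_c)|^2\ll m_c$ by Lemma \ref{lem:tools}(3), because $|\eta|q^{2c}\le q^{c-L}$.

\emph{Step 4: $m_b\ll1/K_b$.} Both $|\eta|q^{2b}$ and $q^{b-L}$ are at most $K_bq^{b-L}\le1/r_b$, and $|\eta|N\le1$. Hence an arc of length $q^{b-L}$ contains
\[
\ll\min\big(q^b,1+1/(|\eta|N)\big)\ll q^b/K_b
\]
of the points $j/r_b+\eta q^bx$ with $j<r_b$ and $x<q^b$. Now apply Lemma \ref{lem:tools}(1).

We combine the steps. Suppose first that $K_a>1$. Then $R_a\asymp q^a$ means that $r_a|\eta|N\asymp1$, so $(r_aK_b)^2\ge r_aK_bR_b\gg r_a|\eta|N^2\gg N$. Steps 1, 2 and 4 give $|I|\ll(r_aK_b)^{-1/2}\ll N^{-1/4}$, as required.

Otherwise, let $c\in[a,b]$ be greatest with $K_c=1$, so that $q^{b-c}\ll K_b$. The four steps give $|I|\ll(r_aK_b)^{-1/2}\Lambda(a',c)$. This suffices, because
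\[
q^{L-c+a'}=q^a\cdot q^{a'-a}\cdot q^{L-b}\cdot q^{b-c}\ll r_a\cdot\frac{r_a}{r_c}\cdot r_bK_b\cdot K_b\le(r_aK_b)^2.\qedhere
\]
\end{proof}

\subsection*{Higher degrees}
We need two lemmas. The first recovers a polynomial from one of its differences, and the second treats slowly varying phases.

\begin{lemma}\label{lem:invert}
Let $p(n)=\sum_{k\le d}\alpha_kn^k$, let $x,x'\in[X]$ be distinct, and write $p(x+Xy)-p(x'+Xy)=\sum_{j<d}\vartheta_jy^j$. Then $\alpha_k=\sum_{j=k-1}^{d-1}c_{kj}\vartheta_j$ for $2\le k\le d$, where the $c_{kj}\ll X^{1-k}$ are rationals with a common denominator $O(X^d)$.
\end{lemma}
\begin{proof}
Let $h=x-x'$ and let $B_j$ be the Bernoulli polynomials. The polynomial
\[
\sum_{j<d}\vartheta_j\frac{h^j}{(j+1)X^j}B_{j+1}\Big(\frac{n-x'}h\Big)
\]
has the same difference with step $h$ as $p$, so it equals $p$ up to a constant. Compare the coefficients of $n^k$.
\end{proof}

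\begin{lemma}\label{lem:smooth}
Let $\phi(n)=\sum_{k=2}^d\eta_kn^k$, and suppose that $T=\max_k|\eta_k|N^k$ lies in $[1,N^{3/2}]$. For every $q$-multiplicative $f$,
\[
\EEE_{n<N}f(n)e(\phi(n))\ll(1+T/N)^{1/2}T^{-1/(6d)}.
\]
\end{lemma}
\begin{proof}
Write $N=XY$ with $X=q^l$ and $Y\asymp T^{2/3}$. For $x<X$ and $y<Y$ we have $\phi(x+Xy)=\phi(Xy)+x\phi'(Xy)+O(T^{-1/3})$. So the average is at most $\EEE_{y<Y}|P_{0,l}(\phi'(Xy))|+O(T^{-1/3})$ in absolute value. We have $\phi'(Xy)=(T/N)\Phi(y/Y)$, where the polynomial $\Phi$ has degree less than $d$, no constant term, and largest coefficient $\asymp1$. The condition that $\phi'(Xy)$ lies in a given arc of length $1/X$ confines $\Phi(y/Y)$ to $O(1+T/N)$ intervals of length $O(T^{-1/3})$. By the Remez inequality, the preimage in $[0,1]$ of each of them is a union of $O(1)$ intervals of length $O(T^{-1/(3d)})$. Thus there are $O((1+T/N)YT^{-1/(3d)})$ such $y$. The Cauchy--Schwarz inequality and Lemma \ref{lem:tools}(1) finish the proof.
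\end{proof}

The first step below, the reduction to an ordinary Weyl sum, is the one used in \cite{BCS,ST}. We make no attempt to optimise the constant in $\sigma_d$.

\begin{proof}[Proof of Proposition \ref{prop:poly} for $d\ge3$]
We may assume that $N$ is large. Put $\tau=1/(20d^2)$ and write $N=XY$, with $X$ a power of $q$ and $X\asymp Y^\tau$. Then
\[
|I|^2\le\EEE_{y<Y}\Big|\EEE_{x<X}f(x)e(p(x+Xy))\Big|^2\le\frac1X+\max_{x\ne x'}\Big|\EEE_{y<Y}e\big(p(x+Xy)-p(x'+Xy)\big)\Big|.
\]
If the maximum is at most $2Y^{-\tau}$, then $|I|\ll N^{-\sigma_d}$ and we are done. Otherwise apply Theorem \ref{thm:Weyl}(1) with $k=d-1$ and $\delta=d\tau$, followed by Lemma \ref{lem:invert}. We obtain $p=\rho+\phi$, where $\rho$ and $\phi=\sum_k\eta_kn^k$ have only terms of degrees $2,\dots,d$, the coefficients of $\rho$ are rational with least common denominator $r$, and
\[
r\ll N^{2d\tau},\qquad T:=\max\big(1,\max_k|\eta_k|N^k\big)\ll N^{1+d\tau}.
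\]

Suppose that $T>N^{1/2}$. The $r$-periodic sequence $e(\rho(n))$ is a combination of linear phases whose coefficients have absolute sum at most $r^{1/2}$. Lemma \ref{lem:smooth} therefore gives $|I|\ll N^{3d\tau/2-1/(12d)}=N^{-1/(120d)}\le N^{-\sigma_d}$.

Now let $T\le N^{1/2}$. Let $q^a$, $q^{a'-a}$ and $q^{L-b}$ be the least powers of $q$ which are at least $r^{1/(2d)}$, $r$ and $T$, respectively. Then $a\le a'\le b$. Write $n=x+q^ay+q^bz$ with $x<q^a$ and $y<q^{b-a}$. The difference $\phi(n)-\phi(q^bz)$ has bounded coefficients as a polynomial in $(x+q^ay)/q^b$ and $z/q^{L-b}$. By Lemma \ref{lem:tools}(2) we may replace it by $\beta(x+q^ay)+\beta'z$. This phase can be absorbed into $f$ without affecting $q$-multiplicativity or the value of $\Lambda(a',b)$. So it suffices to bound $I'=\EEE_{n<N}f(n)e(\rho(n)+\phi(q^bz))$.

Expand the $r$-periodic sequence $g(m)=\EEE_{x<q^a}f(x)e(\rho(x+q^am))$ as $\sum_{j<r}\hat g(j)e(jm/r)$. Then
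\[
I'=\sum_{j<r}\hat g(j)P_{a,b}(j/r)\EEE_{z<q^{L-b}}S^bf(z)e\big(\phi(q^bz)+jq^{b-a}z/r\big).
\]
The average over $z$ is $O(T^{-1/(6d)})$, by Lemma \ref{lem:smooth} or trivially if $T=1$. As in Step 3 above, the large sieve gives $\sum_j|P_{a,b}(j/r)|^2\ll\Lambda(a',b)^2$. Lastly,
\[
\sum_{j<r}|\hat g(j)|^2\le q^{-a}+\max_{x\ne x'}\Big|\EEE_{m<r}e\big(\rho(x+q^am)-\rho(x'+q^am)\big)\Big|.
\]
Let $r'\mid r$ be the least common denominator of the non-constant coefficients of the last polynomial in $m$. Lemma \ref{lem:invert} shows that $r\ll q^{ad}r'$, so $r'\gg r^{1/2}$. By Theorem \ref{thm:Weyl}(2), $\sum_j|\hat g(j)|^2\ll r^{-1/(2d)}$. Since $q^{a'}\ll r^{3/2}$, the Cauchy--Schwarz inequality gives
\[
|I'|\ll r^{-1/(4d)}T^{-1/(6d)}\Lambda(a',b)\ll q^{-(L-b+a')/(6d)}\Lambda(a',b).\qedhere
\]
\end{proof}

\section{Applications and further questions}

\subsection*{Polynomial correlations and Gelfond exponents}

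\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:trivial}, \eqref{eq:Fourier} and \eqref{eq:mult} we have $q^{-(L-b+a)/4}\Lambda(a,b)\ll\norm f_{U^2[q^L]}$. Since $4\sigma_d\le1$ and $\Lambda\le1$, Proposition \ref{prop:poly} gives the estimate for $N=q^L$. For general $N$, the $q$-adic decomposition and \eqref{eq:shorter} bound the average by a constant times $\norm f_{U^2[N]}^{4\sigma_d}\sum_{q^l\le N}(q^l/N)^{1-\sigma_d}$, as required.

For the last assertion, let $q$ be an odd prime, let $L$ be even, and put $g(n)=e(\sum_i(n^{(i)})^2/q)$. For $n<q^L$ we have, modulo $1$,
\[
\frac{n^2}{q^L}\equiv\frac1q\sum_{i+j=L-1}n^{(i)}n^{(j)}+E(n),\qquad E(n)=\sum_{i+j\le L-2}q^{i+j+2-L}\,\frac{n^{(i)}}q\,\frac{n^{(j)}}q.
\]
So the average of $g(n)e(n^2/q^L-E(n))$ is a product of $L/2$ normalised Gauss sums, and has modulus $q^{-L/4}$. The function $x$ on $[0,1]$ has a cosine series whose coefficients have absolute sum $1$, and the coefficients of $E$ sum to at most $2L$. Expanding the exponential, we write $e(-E(n))$ as a combination of phases $e(\sum_i\beta_in^{(i)})$ whose coefficients have absolute sum at most $e^{4\pi L}$. Hence some $q$-multiplicative sequence $f(n)=g(n)e(\sum_i\beta_in^{(i)})$ satisfies
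\[
\Big|\EEE_{n<q^L}f(n)e(n^2/q^L)\Big|\ge\big(e^{-4\pi}q^{-1/4}\big)^L.
\]
By completion of sums, $|\EEE_{m<q}e(m^2/q+\beta m)|\le Cq^{-1/2}\log q$ for all $\beta$, with $C$ absolute. So \eqref{eq:Fourier} gives $\norm f_{U^2[q^L]}\ll(Cq^{-1/2}\log q)^{L/2}$. Letting $L\to\infty$ rules out any given exponent greater than $1$, provided that $q$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Here $S^af=f$, so $\Lambda(a,b)\ll q^{-(1-\gamma)(b-a)}$. Proposition \ref{prop:poly} and the $q$-adic decomposition give the first claim. For the Thue--Morse sequence, Gelfond's bound \cite{Gel} allows $\gamma=\log3/\log4>3/4$. The exponent is attained at $p(n)=n/3$ and $N=2^L$, where the sum has modulus $3^{L/2}$.
\end{proof}

Theorem \ref{thm:C} also gives exact information in higher degrees. For $e(\alpha s_2(n))$ with $|\alpha|\le1/(20d)$, the choice $p=0$ shows that the Gelfond exponent of order $1$ is at least $1+\log_2\cos\pi\alpha\ge1-\sigma_d$. Hence the Gelfond exponents of orders $1,\dots,d$ of this sequence are all equal.

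\subsection*{Quasimultiplicative sequences}
Conditioning on blocks of zeros was used in \cite{Kon18} to study the means of such sequences. We apply the same idea to parallelepipeds.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Note that $f(0)=1$. Put $F(z)=\prod_\omega\conj^{|\omega|}f(1\omega\cdot z)$ whenever all $1\omega\cdot z$ are non-negative.

Suppose that $F=1$ on $\NN_0^{s+1}$. Then $f(n)=e(p(n))$ with $\deg p<s$. Let $R=q^{l+r}$ with $q^l\ge s$. For each $n$, the polynomial $m\mapsto p(m+Rn)-p(m)-p(n)$ takes integer values on $[s]$, and hence on $\ZZ$. So $f(m+Rn)=f(m)f(n)$ for all $m,n\geq0$. In particular $f(Rn)=f(n)$, and $f(m+n)=f(Rm+Rn)=f(m)f(n)$. Thus $f$ is a linear phase, contrary to assumption.

Since $F(0)=1$, there is therefore $l$ such that $\gamma=\EEE_{z\in[q^l]^{s+1}}F(z)$ satisfies $|\gamma|<1$. Choose $K$ with $q^K\asymp N^{1/2}$. Apart from a proportion $O(N^{-1/2})$, the set of $z\in\ZZ^{s+1}$ with all $1\omega\cdot z\in[N]$ is a union of boxes $q^Kz^*+[q^K]^{s+1}$. Fix such a box, put $h=r+\lceil\log_q(s+1)\rceil$, and mark $\floor{K/(l+2h)}$ disjoint blocks of $l+2h$ consecutive positions below $K$. Call a block \emph{clean} if its first $h$ and last $h$ digits vanish in every coordinate of $z$. Blocks are clean independently, each with probability $q^{-2h(s+1)}$.

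Suppose that a clean block starts at position $c$ and that its middle digits form the vector $y\in[q^l]^{s+1}$. At every vertex, the contribution of $y$ is separated from the rest by at least $r$ zeros on each side. Hence $F(z)=F(y)F(z-q^{c+h}y)$. Conditioning on the set of clean blocks and on all digits outside them, we bound the average of $F$ over the box by
\[
\EEE|\gamma|^{\#\{\text{clean blocks}\}}=\big(1-q^{-2h(s+1)}(1-|\gamma|)\big)^{\floor{K/(l+2h)}},
\]
which decays like a power of $N$.
\end{proof}

\subsection*{Open problems}
Theorem \ref{thm:A} is asymptotic in $s$, and we do not know the exact value of $\kappa_s(q)$ for any $s\ge3$. For polynomial phases we expect the following.

\begin{conjecture}
The Gelfond exponents of the Thue--Morse sequence are equal to $\log3/\log4$ for all orders $d\geq1$.
\end{conjecture}

Theorem \ref{thm:C} settles $d=2$, and we have not been able to prove any case with $d\ge3$. It would suffice to establish Proposition \ref{prop:poly} with $\sigma_d\geq1-\log3/\log4$. The main obstacle in our argument is that the available bounds for Weyl sums of degree $d-1$ save only a power of order $d^{-2}$.

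\end{document}
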